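\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pt}{\partial_t}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\de}{\mathfrak z}
\newcommand{\vr}{\varrho}
\newcommand{\tvr}{\widetilde\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\ff}{\mathbf f}
\newcommand{\vp}{\boldsymbol\varphi}
\newcommand{\ph}{\boldsymbol\phi}
\newcommand{\TT}{\mathbb T}
\newcommand{\KK}{\mathbb K}
\newcommand{\SSS}{\mathbb S}
\newcommand{\II}{\mathbb I}
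\newcommand{\YY}{\mathbb Y}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\NN}{\mathbb N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Weak solutions to a compressible Oldroyd-B model]{A short construction of finite-energy global weak solutions\\ to a compressible Oldroyd-B model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Barrett, Lu and S\"uli that the compressible Oldroyd-B model with stress diffusion has global finite-energy weak solutions in two space dimensions, for large data and every adiabatic exponent $\g>1$. The original argument passes to six successive limits and refers to the Lions--Feireisl theory for the compactness of the density. Here a single Galerkin sequence converges directly to a solution. There is no artificial pressure, the equation for the extra stress is not modified, and the compactness of the density is proved in full.
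\end{abstract}

\maketitle

\section{Introduction}

The Oldroyd-B model describes a dilute polymer solution by coupling the Navier--Stokes equations for the solvent to an evolution equation for a symmetric tensor, the elastic extra stress. Barrett, Lu \& S\"uli \cite{BLS} obtained a compressible version of the model, with stress diffusion, as the macroscopic closure of a kinetic model of Hookean dumbbells. They proved that in two space dimensions it has global finite-energy weak solutions for large data. This paper gives a simpler proof of their theorem.

Let $\Om\subset\R^2$ be a bounded Lipschitz domain, $T>0$, $Q=(0,T)\times\Om$ and $\ff\in L^\infty(Q;\R^2)$. The solvent density $\vr$, the velocity $\vu$, the polymer number density $\eta$ and the extra stress $\TT$ satisfy
\begin{align}
\pt\vr+\dv(\vr\vu)&=0,\label{mass}\\
\pt(\vr\vu)+\dv(\vr\vu\otimes\vu)+\nabla p(\vr)-\dv\SSS(\nabla\vu)&=\dv\KK+\vr\ff,\label{mom}\\
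\pt\eta+\dv(\eta\vu)&=\e\Delta\eta,\label{eta}\\
\pt\TT+\Dv(\vu\TT)-(\nabla\vu\,\TT+\TT\,\nabla^{\rm T}\vu)&=\e\Delta\TT+\omega k(\eta+\alpha)\II-\omega\TT\label{stress}
\end{align}
in $Q$, with $\vu=0$, $\partial_{\bf n}\eta=0$ and $\partial_{\bf n}\TT=0$ on $\partial\Om$. Here $(\nabla\vu)_{ij}=\partial_ju_i$, $\Dv(\vu\TT)_{ij}=\dv(\vu\TT_{ij})$, $p(\vr)=a\vr^\g$, and
\[
\SSS(\nabla\vu)=\tfrac{\mu^S}2\big(\nabla\vu+\nabla^{\rm T}\vu-(\dv\vu)\II\big)+\mu^B(\dv\vu)\II,\qquad
\KK=\TT-\big(kL\eta+\de\eta^2+\tfrac\alpha2\log\det\TT\big)\II .
\]
The constants satisfy
\begin{equation}\label{param}
\g>1,\qquad a,\ \mu^S,\ \e,\ k,\ \omega>0,\qquad \mu^B,\ L,\ \de,\ \alpha\ge0,\qquad L+\de>0,
\end{equation}
and $\omega$ is the quantity $A_0/(2\lambda)$ of \cite{BLS}. The Oldroyd-B model is the case $\alpha=0$, in which all terms with a factor $\alpha$ are omitted. The case $\alpha>0$ is an auxiliary system of \cite{BLS}. We have no need of it, but it is the subject of one of the main theorems there and costs only a few lines, so we include it.

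The proof in \cite{BLS} uses six regularizations: a cut-off of the eigenvalues of $\TT$, a Galerkin projection, an artificial diffusion of $\vr$, an artificial pressure, the terms containing $\alpha$, and the term $\de\eta^2$. They are removed one after another, and the convergence of the density in the last four steps is referred to Feireisl, Novotn\'y \& Petzeltov\'a \cite{FNP}. We keep only the Galerkin projection and a diffusion $\kappa\Delta\vr$, and remove both in one limit. Three observations make this possible.
\begin{enumerate}
\item For a Galerkin velocity, \eqref{stress} is a linear parabolic system that preserves positive definiteness (Lemma~\ref{lem-par}). No regularization is needed to obtain the sign of $\TT$.
\item The momentum equation may be tested with a function of the density \emph{mollified at the diffusion length} $\sqrt\kappa$. Such a test function is smooth enough to be almost admissible in the Galerkin scheme. Moreover, the diffusion contributes a bounded term to its evolution, in place of the term $\kappa b''(\vr)|\nabla\vr|^2$, which is controlled only in $L^1$.
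\item In two dimensions the commutator produced by this mollification is controlled by the energy alone, once it is weighted by the mollified density (Lemma~\ref{lem-comm}). This replaces the artificial pressure. It also shows at once that the limit density is a renormalized solution.
\end{enumerate}

The \textit{a priori} bounds of Section~\ref{sec-apriori} are those of \cite{BLS}; the logarithmic one goes back to Hu \& Leli\`evre \cite{HL} and Barrett \& Boyaval \cite{BB}. Maximum principles for the stress were used for regular incompressible flows by Constantin \& Kliegl \cite{CK} and by Bul\'{\i}\v{c}ek, M\'alek \& Rodriguez \cite{BMR}. In the compressible setting, the recent work of Lu \& Pokorn\'y \cite{LP} still uses the cut-off and the logarithmic term of \cite{BLS}. The effective viscous flux identity is due to Lions \cite{Lions}, and the comparison of truncated entropies in Section~\ref{sec-strong} to Feireisl \cite{F}; see also \cite{FNP}. The artificial diffusion is that of \cite{FNP}, except that we let the whole mass flux carry momentum, as in Brenner's model \cite{FV}. Chaudhuri, Mucha \& Zatorska \cite{CMZ} give a different construction for the Navier--Stokes equations, without this diffusion. The recent extensions of the range of $\g$ in \cite{LZ,Yu} start from an artificial pressure. Lemma~\ref{lem-comm} is a weighted form of the commutator estimate of DiPerna \& Lions \cite{DL}. Uniqueness and renormalization beyond their range of exponents have been obtained by Lagrangian methods in \cite{CC,BCD}. No result of these papers is assumed below; the textbook facts that we use are stated where they are needed.

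Section~\ref{sec-apriori} contains the \textit{a priori} bounds, Section~\ref{sec-main} the main theorem, and Section~\ref{sec-prelim} the tools. The approximating sequence is constructed in Section~\ref{sec-approx}, its limit is studied in Section~\ref{sec-limit}, and the proof is completed in Section~\ref{sec-end}. In Section~\ref{sec-z} the same argument recovers the convergence result of \cite{BLS} for $\de\to0$.

\section{A priori bounds}\label{sec-apriori}

We write $\|\cdot\|_s$ for the norm of $L^s(\Om)$, and $L^s_tL^m_x$ for $L^s(0,T;L^m(\Om))$, and similarly for Sobolev spaces. A prime denotes the conjugate exponent, and $\sigma=2\g/(\g+1)$.

\subsection{Initial data and energy}
The energy is $E=\int_\Om(\frac12\vr|\vu|^2+F)$, where
\[
F=\frac{a\vr^\g}{\g-1}+\Big[kL(\eta\log\eta+1)+\de\eta^2\Big]+\Big[\tfrac12\tr\TT-\tfrac\alpha2\log\det\TT+\alpha\log\alpha-\alpha\Big].
\]
Both brackets are nonnegative when $\eta\geq0$ and $\TT\ge0$. If $\alpha>0$, the second one controls $\tr\TT+|\log\det\TT|$ up to constants. We assume that the initial data are measurable, with initial energy $E_0$, and that
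\begin{equation}\label{data}
\vr_0\ge0,\qquad\eta_0\ge0,\qquad\TT_0=\TT_0^{\rm T}\ge0,\qquad\TT_0\in L^2(\Om),\qquad E_0<\infty .
\end{equation}
The polymeric dissipation and source are
\begin{align*}
D&=\int_\Om\Big(4\e kL|\nabla\sqrt\eta|^2+2\e\de|\nabla\eta|^2+\frac\omega2\tr\TT+\frac{\alpha\e}4|\nabla\log\det\TT|^2+\frac{\alpha\omega k}2(\eta+\alpha)\tr\TT^{-1}\Big),\\
G&=\omega k\int_\Om(\eta+\alpha)+\alpha\omega|\Om|,
\end{align*}
and the energy inequality reads
\begin{equation}\label{energy}
E(t)+\int_0^t\Big(D+\int_\Om\SSS(\nabla\vu):\nabla\vu\Big)\le E_0+\int_0^t\Big(G+\int_\Om\vr\ff\cdot\vu\Big).
\end{equation}
Put $\nu=\frac12\mu^S+\mu^B$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl\vu=\nabla^\perp\cdot\vu$. Integration by parts gives, for $\vu,\vp\in W^{1,2}_0(\Om)$,
\begin{equation}\label{korn}
\int_\Om\SSS(\nabla\vu):\nabla\vp=\int_\Om\Big(\nu\dv\vu\dv\vp+\frac{\mu^S}2\curl\vu\curl\vp\Big),\qquad\int_\Om\SSS(\nabla\vu):\nabla\vu\ge\frac{\mu^S}2\|\nabla\vu\|_2^2 .
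\end{equation}

\subsection{The energy balance for a prescribed velocity}
Let $\cW=W^{1,2}_tL^2_x\cap L^\infty_tW^{1,2}_x$. A function in $\cW$ is said to solve a parabolic Neumann problem if the weak form holds for a.e.\ $t$ and all test functions in $W^{1,2}(\Om)$.

\begin{lemma}\label{lem-energy}
Let $\kappa>0$, and let $\vu\in C([0,T];C^1(\overline\Om))$ vanish on $\partial\Om$. Let $\vr,\eta,\TT\in\cW$ solve the Neumann problems for
\begin{equation}\label{massk}
\pt\vr+\dv(\vr\vu)=\kappa\Delta\vr,
\end{equation}
\eqref{eta} and \eqref{stress}. Suppose that $\vr$ and $\eta$ lie between positive constants and that $\TT=\TT^{\rm T}\ge c\,\II$ with $c>0$. Then $\int_\Om\vr$ and $\int_\Om\eta$ are constant in time and, for $b\in C^2(0,\infty)$,
\begin{gather}
\ddt\int_\Om b(\vr)+\kappa\int_\Om b''(\vr)|\nabla\vr|^2=-\int_\Om\big(\vr b'(\vr)-b(\vr)\big)\dv\vu,\label{chain}\\
\ddt\int_\Om F+\frac{4a\kappa}\g\|\nabla\vr^{\g/2}\|_2^2+D\le\int_\Om\big(\KK-p(\vr)\II\big):\nabla\vu+G,\label{pot}\\
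\frac12\|\TT(t)\|_2^2+\e\int_0^t\|\nabla\TT\|_2^2\le\frac12\|\TT(0)\|_2^2+\int_0^t\!\!\int_\Om\big(3|\nabla\vu||\TT|^2+\omega k(\eta+\alpha)\tr\TT\big).\label{TL2}
\end{gather}
\end{lemma}

\begin{proof}
Testing \eqref{massk} with $b'(\vr)$ gives \eqref{chain}, and the same identity holds for $\eta$ with $\e$ in place of $\kappa$. The choice $b(s)=s$ gives the conservation laws. Testing \eqref{stress} with $\TT$ gives \eqref{TL2}. Testing it with $\II$ and with $\TT^{-1}$ gives
\begin{align*}
\ddt\int_\Om\tr\TT+\omega\int_\Om\tr\TT&=2\int_\Om\TT:\nabla\vu+2\omega k\int_\Om(\eta+\alpha),\\
\ddt\int_\Om\log\det\TT&=\int_\Om\Big(\log\det\TT\,\dv\vu+\e\sum_i|\mathbb A_i|^2+\omega k(\eta+\alpha)\tr\TT^{-1}-2\omega\Big),
\end{align*}
where $\mathbb A_i=\TT^{-1/2}(\partial_i\TT)\TT^{-1/2}$. Note that $|\partial_i\log\det\TT|^2=(\tr\mathbb A_i)^2\le2|\mathbb A_i|^2$. Multiply these two identities by $\frac12$ and $-\frac\alpha2$. Add \eqref{chain} with $b(s)=as^\g/(\g-1)$, and its analogue for $\eta$ with $b(s)=kL(s\log s+1)+\de s^2$. The result is \eqref{pot}.
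\end{proof}

\subsection{Consequences in two space dimensions}\label{sec-conseq}
Suppose that $\int_\Om\vr$ and $\int_\Om\eta$ are conserved and that \eqref{energy} and \eqref{TL2} hold. Since $|\int_\Om\vr\ff\cdot\vu|\le C+\int_\Om\vr|\vu|^2$, Gronwall's lemma and \eqref{korn} give
\begin{equation}\label{bd-E}
\|E\|_{L^\infty(0,T)}+\int_0^T\big(D+\|\nabla\vu\|_2^2\big)\le C .
\end{equation}
Ladyzhenskaya's inequality $\|w\|_4^2\le C\|w\|_2\|w\|_{W^{1,2}}$ shows that $L^\infty_tL^2_x\cap L^2_tW^{1,2}_x\subset L^4(Q)$. We apply this to $\sqrt\eta$ if $L>0$, and to $\eta$ otherwise, and find that
\begin{equation}\label{bd-eta}
\|\eta\log\eta\|_{L^\infty_tL^1_x}+\|\eta\|_{L^2(Q)}+\|\nabla\eta\|_{L^{4/3}(Q)}\le C .
\end{equation}
The same inequality gives $3\|\nabla\vu\|_2\|\TT\|_4^2\le\frac\e2\|\nabla\TT\|_2^2+C(1+\|\nabla\vu\|_2^2)\|\TT\|_2^2$. Hence, by \eqref{TL2} and Gronwall's lemma,
\begin{equation}\label{bd-T}
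\|\TT\|_{L^\infty_tL^2_x}+\|\TT\|_{L^2_tW^{1,2}_x}\le C .
\end{equation}
Finally, $\sqrt\de\,\eta$ is bounded in $L^4(Q)$ and, by Poincar\'e's inequality, $\alpha\log\det\TT$ is bounded in $L^2_tW^{1,2}_x$. Therefore
\begin{equation}\label{bd-K}
\|\KK\|_{L^2(Q)}\le C .
\end{equation}
These constants depend only on $\Om$, $T$, $\ff$, the parameters \eqref{param} and upper bounds for $E_0$ and $\|\TT_0\|_2$. They do not depend on $\de$ if $L>0$.

\section{Weak solutions and the main result}\label{sec-main}

We denote the residual of the momentum equation by
\[
\cM(t;\vp)=\int_0^t\!\!\int_\Om\Big[\vr\vu\cdot\pt\vp+\big(\vr\vu\otimes\vu+p(\vr)\II-\SSS(\nabla\vu)-\KK\big):\nabla\vp+\vr\ff\cdot\vp\Big]-\Big[\int_\Om\vr\vu\cdot\vp\Big]_0^t .
\]

\begin{definition}\label{def}
A quadruple $(\vr,\vu,\eta,\TT)$ is a \emph{finite-energy weak solution} of \eqref{mass}--\eqref{stress} with the data \eqref{data} if the following conditions hold.
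\begin{enumerate}
\item[(i)] $\vr\ge0$, $\eta\ge0$ and $\TT=\TT^{\rm T}\ge0$ a.e.\ in $Q$, and
\begin{gather*}
\vr\in C_w([0,T];L^\g),\quad\vu\in L^2(0,T;W^{1,2}_0),\quad\vr\vu\in C_w([0,T];L^\sigma),\quad\vr|\vu|^2\in L^\infty_tL^1_x,\\
\eta\in C_w([0,T];L^1),\quad\eta\log\eta\in L^\infty_tL^1_x,\quad\TT\in C_w([0,T];L^2)\cap L^2_tW^{1,2}_x .
\end{gather*}
If $L>0$, then $\sqrt\eta\in L^2_tW^{1,2}_x$. If $\de>0$, then $\eta\in C_w([0,T];L^2)\cap L^2_tW^{1,2}_x$. If $\alpha>0$, then $\TT>0$ a.e., $\log\det\TT\in L^\infty_tL^1_x\cap L^2_tW^{1,2}_x$ and $(\eta+\alpha)\tr\TT^{-1}\in L^1(Q)$.
\item[(ii)] At $t=0$, $(\vr,\vr\vu,\eta,\TT)=(\vr_0,\vr_0\vu_0,\eta_0,\TT_0)$. For every $t\in(0,T]$, all $\vp\in C^\infty([0,T];C_c^\infty(\Om))$ and all $\psi,\YY\in C^\infty(\overline Q)$, we have $\cM(t;\vp)=0$ and
\begin{align}
\Big[\int_\Om\vr\psi\Big]_0^t&=\int_0^t\!\!\int_\Om\vr(\pt+\vu\cdot\nabla)\psi,\label{w-mass}\\
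\Big[\int_\Om\eta\psi\Big]_0^t&=\int_0^t\!\!\int_\Om\big(\eta(\pt+\vu\cdot\nabla)\psi-\e\nabla\eta\cdot\nabla\psi\big),\label{w-eta}\\
\Big[\int_\Om\TT:\YY\Big]_0^t&=\int_0^t\!\!\int_\Om\Big(\TT:(\pt+\vu\cdot\nabla)\YY-\e\sum_i\partial_i\TT:\partial_i\YY\nonumber\\
&\qquad\qquad+\big(\nabla\vu\,\TT+\TT\,\nabla^{\rm T}\vu+\omega k(\eta+\alpha)\II-\omega\TT\big):\YY\Big).\label{w-T}
\end{align}
\item[(iii)] Let $b\in C[0,\infty)\cap C^1(0,\infty)$, with $sb'(s)$ bounded near $s=0$ and set to $0$ there. Then
\begin{equation}\label{renorm}
\pt b(\vr)+\dv(b(\vr)\vu)+\big(\vr b'(\vr)-b(\vr)\big)\dv\vu=0\quad\text{in }\mathcal D'(Q),
\end{equation}
whenever this makes sense, that is, whenever $b(\vr)$, $b(\vr)\vu$ and the last term are locally integrable.
\item[(iv)] The energy inequality \eqref{energy} holds for a.e.\ $t\in(0,T)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm}
Under the assumptions \eqref{param} and \eqref{data}, the system \eqref{mass}--\eqref{stress} has a finite-energy weak solution. It satisfies \eqref{bd-T}, with a constant that does not depend on $\de$ if $L>0$.
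\end{theorem}

\begin{remark}
In the numbering of the arXiv version of \cite{BLS}, Theorem~\ref{thm} contains Theorem~4.4 ($\alpha>0$, $\de>0$), Theorem~11.2 ($\alpha=0$, $\de>0$) and the existence statement of Theorem~12.1 ($\alpha=\de=0$). The convergence statement of Theorem~12.1 is Proposition~\ref{prop-z} below. Our hypotheses are slightly weaker: $\Om$ is Lipschitz rather than $C^{2,\beta}$, and $\vu_0$ need not lie in $L^{2\g'}(\Om)$.
\end{remark}

\section{Preliminaries}\label{sec-prelim}

We fix $\theta\in(0,1)$ so small that $q:=\g/\theta>\sigma'$, and define $r$ by $\frac1r=\frac12+\frac1q$. Then $q>2$, $1<r<2$ and $q'<\sigma<2$. The embeddings $W^{1,q}(\Om)\subset C(\overline\Om)$ and $W^{1,r}(\Om)\subset L^{\sigma'}(\Om)$ are compact. Densities and velocities are extended by zero outside $\Om$.

\subsection{A linear parabolic problem}

\begin{lemma}\label{lem-par}
Let $\delta>0$, and let $\vv\in C([0,T];C^1(\overline\Om))$ vanish on $\partial\Om$. Let $\BB\in L^\infty(Q)$, $\HH\in L^2(Q)$ and $\YY_0\in W^{1,2}(\Om)$ be square matrices of order one or two, with $\HH$ and $\YY_0$ symmetric. The Neumann problem
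\[
\pt\YY+\Dv(\vv\YY)-\delta\Delta\YY=\BB\YY+\YY\BB^{\rm T}+\HH,\qquad\YY(0)=\YY_0,
\]
has a unique solution in $\cW$. It is symmetric, and its norm is bounded in terms of the norms of the data. Let $c\ge0$ and $\Lambda(t)=\int_0^t(\|\dv\vv\|_\infty+2\|\BB\|_\infty)$. If $\HH\ge0$ and $\YY_0\ge c\,\II$, then $\YY\ge ce^{-\Lambda}\II$. If $\HH=0$ and $\YY_0\le c\,\II$, then $\YY\le ce^{\Lambda}\II$.
\end{lemma}

\begin{proof}
Existence, uniqueness and the bound are the standard $L^2$ theory, based on testing with $\YY$ and $\pt\YY$ (see \cite[Section~7.1]{Evans}). Symmetry follows from uniqueness.

Suppose that $\HH\ge0$ and $\YY_0\ge0$. Let $\NN=\min(\YY,0)$, defined through the eigenvalues. The function $\frac12|\NN|^2$ is half the squared distance from $\YY$ to the convex cone of nonnegative matrices. It is therefore convex, and its gradient $\NN$ is a Lipschitz, monotone function of $\YY$. Taking difference quotients, we get $\partial_i\YY:\partial_i\NN\ge0$. Also $\YY\NN=\NN\YY=\NN^2$ and $\HH:\NN\le0$. Testing with $\NN$ thus gives
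\[
\frac12\ddt\|\NN\|_2^2\le\int_\Om\Big(2\BB:\NN^2-\frac12|\NN|^2\dv\vv\Big)\le C\|\NN\|_2^2 .
\]
Hence $\NN=0$, that is, $\YY\ge0$. The stated bounds follow by applying this to $\YY-ce^{-\Lambda}\II$ and to $ce^\Lambda\II-\YY$. These solve the same equation with $\HH$ replaced, respectively, by
\[
\HH+ce^{-\Lambda}\big((\Lambda'-\dv\vv)\II+\BB+\BB^{\rm T}\big)\ge0\quad\text{and}\quad ce^{\Lambda}\big((\Lambda'+\dv\vv)\II-\BB-\BB^{\rm T}\big)\ge0.\qedhere
\]
\end{proof}

\subsection{Mollifiers}
Let $B$ be the unit disc and let $\zeta(z)=c\exp(-1/(1-|z|^2))$ on $B$, normalized to have integral one. For $\ell>0$ put $\vr^\ell(x)=\int_B\vr(x-\ell z)\zeta(z)\,{\rm d}z$ and
\[
\cC^\ell(\vr,\vu):=\vu\cdot\nabla\vr^\ell-\dv(\vr\vu)^\ell=\int_B\vr(x-\ell z)\,\frac{\vu(x)-\vu(x-\ell z)}\ell\cdot\nabla\zeta(z)\,{\rm d}z .
\]
If $\vr$ solves \eqref{massk}, then
\begin{equation}\label{moll}
(\pt+\vu\cdot\nabla)\vr^\ell=\cC^\ell(\vr,\vu)+\kappa\Delta\vr^\ell
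\end{equation}
at distance greater than $\ell$ from $\partial\Om$. If $\vr$ satisfies \eqref{w-mass}, then \eqref{moll} holds everywhere, with $\kappa=0$.

\begin{lemma}\label{lem-comm}
If $0\le\vr\in L^\g(\Om)$ and $\vu\in W^{1,2}_0(\Om)$, then, with $C$ independent of $\ell$,
\[
\big\|(1+\vr^\ell)^{\theta-1}\cC^\ell(\vr,\vu)\big\|_r\le C\|\vr\|_\g^\theta\|\nabla\vu\|_2,\qquad
\big\|(1+\vr^\ell)^{\theta-1}\Delta\vr^\ell\big\|_q\le C\ell^{-2}\|\vr\|_\g^\theta .
\]
\end{lemma}

\begin{proof}
Put $M(x)=(\int_B\vr(x-\ell z)^\g\,{\rm d}z)^{1/q}$, so that $\|M\|_q\le C\|\vr\|_\g^\theta$. Define $m<\infty$ by $\frac1m=\theta-\frac1q$. Since $|\nabla\zeta|+|\Delta\zeta|\le C\zeta^{1-\theta}$ and $\vr\zeta^{1-\theta}=(\vr\zeta)^{1-\theta}\vr^\theta$, H\"older's inequality gives
\[
\int_B\vr(x-\ell z)\big(|\nabla\zeta|+|\Delta\zeta|\big)|g(z)|\,{\rm d}z\le C\vr^\ell(x)^{1-\theta}M(x)\|g\|_{L^m(B)} .
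\]
The choice $g=1$ proves the second bound. For the first, take $g_x(z)=(\vu(x)-\vu(x-\ell z))/\ell$. In two dimensions $W^{1,2}(B)\subset L^m(B)$, and therefore
\[
\int_{\R^2}\|g_x\|_{L^m(B)}^2\,{\rm d}x\le C\int_B\int_{\R^2}\big(|g_x(z)|^2+|\nabla\vu(x-\ell z)|^2\big)\,{\rm d}x\,{\rm d}z\le C\|\nabla\vu\|_2^2 .
\]
H\"older's inequality in $x$ completes the proof.
\end{proof}

\begin{lemma}\label{lem-ren}
Let $0\le\vr\in C_w([0,T];L^\g)$ and $\vu\in L^2(0,T;W^{1,2}_0)$ satisfy \eqref{w-mass}. Then condition {\rm(iii)} of Definition~\ref{def} holds. If $b$ and $sb'(s)$ are bounded, then also
\begin{equation}\label{renint}
\Big[\int_\Om b(\vr)\Big]_0^T=-\int_Q\big(\vr b'(\vr)-b(\vr)\big)\dv\vu .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $b\in C^1[0,\infty)$, with $b$ and $(1+s)b'(s)$ bounded. By Lemma~\ref{lem-comm}, the linear maps
\[
\vv\mapsto b'(\vr^\ell)\,\cC^\ell(\vr,\vv)+\vr b'(\vr)\dv\vv
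\]
are bounded from $L^2(0,T;W_0^{1,2})$ to $L^1(Q)$, uniformly in $\ell$. For smooth $\vv$ they tend to zero as $\ell\to0$, because $\int_Bz_j\partial_i\zeta=-\delta_{ij}$ implies that $\cC^\ell(\vr,\vv)\to-\vr\dv\vv$ in $L^1(Q)$. By density they tend to zero for $\vv=\vu$. Now \eqref{moll} gives
\[
\pt b(\vr^\ell)+\dv(b(\vr^\ell)\vu)=b'(\vr^\ell)\,\cC^\ell(\vr,\vu)+b(\vr^\ell)\dv\vu ,
\]
and $\vr^\ell(t)\to\vr(t)$ in $L^1(\Om)$ for every $t$. Letting $\ell\to0$ yields \eqref{renorm} and \eqref{renint}. If $b$ and $sb'(s)$ are merely bounded, apply this to $b(\cdot+\delta)$ and let $\delta\to0$.

For general $b$ put $g(s)=b(s)/s$ and choose $s_j\ge j$ with $|g(s_j)|\le\inf_{s\ge j}|g(s)|+1$. Let $\chi_j:[s_j,\infty)\to[0,1]$ be continuous, with $\chi_j(s_j)=1$ and with support so short that $\int\chi_j|g'|\le1$. Set $b_j=b$ on $[0,s_j]$ and $b_j(s)=s\big(g(s_j)+\int_{s_j}^s\chi_jg'\big)$ for $s>s_j$. Then $b_j$ is the sum of a linear function and a function of the kind already treated, so it satisfies \eqref{renorm}. Since $|b_j|\le|b|+2s$ and $|sb_j'-b_j|\le|sb'-b|$, dominated convergence gives \eqref{renorm} for $b$.
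\end{proof}

\subsection{Compactness theorems and the Newtonian potential}
We shall use the following standard facts.
\begin{enumerate}
\item[(A)] (Aubin--Lions--Simon \cite{Simon}.) Let $X_0\subset X\subset X_1$ be Banach spaces, the first embedding being compact, and let $1\le s\le\infty$. A sequence that is bounded in $L^s(0,T;X_0)$, with time derivatives bounded in $L^m(0,T;X_1)$ for some $m>1$, is relatively compact in $L^s(0,T;X)$.
\item[(B)] (Arzel\`a--Ascoli.) Let $g_n(t)$ be bounded in $L^s(\Om)$, $1<s<\infty$, uniformly in $n$ and $t$, or let $s=1$ and the $g_n(t)$ be equi-integrable. Suppose that for each $\psi\in C_c^\infty(\Om)$ the functions $t\mapsto\int_\Om g_n\psi$ are equicontinuous, up to errors that tend to zero uniformly. Then a subsequence converges in $C_w([0,T];L^s)$.
\item[(C)] Let $g_n\to g$ in $C_w([0,T];L^s)$, $1<s<\infty$, and $w_n\wto w$ in $L^2(0,T;X)$, where $X$ is compactly embedded in $L^{s'}(\Om)$. Then $g_nw_n\to gw$ in $\mathcal D'(Q)$. Indeed, $\psi g_n\to\psi g$ in $L^\infty(0,T;X')$ for every smooth $\psi$.
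\item[(D)] (Calder\'on--Zygmund \cite[Theorem~9.9]{GT}.) The operator $\nabla\Delta^{-1}$, convolution with $x/(2\pi|x|^2)$, is bounded from $L^s(\Om)$ to $W^{1,s}(\Om)$ for $1<s<\infty$.
\end{enumerate}

\section{The sequence of approximating solutions}\label{sec-approx}

\subsection{Definition}
Choose $\vu_{0,n}\in C_c^\infty(\Om)$, and $\vr_{0,n},\eta_{0,n},\TT_{0,n}$ smooth and positive (definite) on $\overline\Om$, such that the corresponding energies $E_{0,n}$ tend to $E_0$ and
\[
\vr_{0,n}\to\vr_0\ \text{in }L^\g,\qquad\sqrt{\vr_{0,n}}\,\vu_{0,n}\to\sqrt{\vr_0}\,\vu_0\ \text{in }L^2,\qquad\eta_{0,n}\to\eta_0\ \text{in }L^1,\qquad\TT_{0,n}\to\TT_0\ \text{in }L^2 .
\]
To do so, first approximate $\vu_0$ in $L^2(\vr_0\,{\rm d}x)$ by a test function. Then truncate $\vr_0$, $\eta_0$ and the eigenvalues of $\TT_0$ to an interval $[1/j,j]$, extend by $1$ or $\II$, and mollify. The last two steps converge by dominated convergence.

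The unit ball of $W^{4,2}_0(\Om)$ is totally bounded in $W^{3,2}_0(\Om)\subset C^1(\overline\Om)$. Hence there is a finite-dimensional space $X_n\subset C_c^\infty(\Om;\R^2)$, containing $\vu_{0,n}$, whose $W^{3,2}$-orthogonal projection $\Pi_n$ satisfies
\begin{equation}\label{proj}
\|\vp-\Pi_n\vp\|_{C^1(\overline\Om)}\le e^{-n}\|\vp\|_{W^{4,2}(\Om)}\qquad\text{for all }\vp\in W^{4,2}_0(\Om;\R^2).
\end{equation}
We set $\kappa=n^{-2}$. The $n$th approximate problem is to find $\vu\in W^{1,\infty}(0,T;X_n)$ and $\vr,\eta,\TT\in\cW$, with the above initial values, that solve the Neumann problems for \eqref{massk}, \eqref{eta} and \eqref{stress} together with
\begin{equation}\label{gal}
\int_\Om\Big[\big(\vr\pt\vu+(\mathbf m\cdot\nabla)\vu\big)\cdot\vp+\SSS(\nabla\vu):\nabla\vp\Big]=\int_\Om\Big[\big(p(\vr)\II-\KK\big):\nabla\vp+\vr\ff\cdot\vp\Big]\quad\text{for all }\vp\in X_n .
\end{equation}
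Here $\mathbf m=\vr\vu-\kappa\nabla\vr$ is the mass flux of \eqref{massk}.

\subsection{Existence}

\begin{proposition}\label{prop-ex}
The $n$th approximate problem has a solution $(\vr_n,\vu_n,\eta_n,\TT_n)$ that satisfies the hypotheses of Lemma~\ref{lem-energy}. It obeys \eqref{energy}, with $E_{0,n}$ in place of $E_0$ and with the additional term $\frac{4a\kappa}\g\int_0^t\|\nabla\vr_n^{\g/2}\|_2^2$ on the left.
\end{proposition}

\begin{proof}
Given $\vv\in C([0,T];X_n)$, solve \eqref{massk}, \eqref{eta} and then \eqref{stress}, with velocity $\vv$, by Lemma~\ref{lem-par}. In the first two equations $\BB=\HH=0$. In the third, $\BB=\nabla\vv-\frac\omega2\II$ and $\HH=\omega k(\eta+\alpha)\II\ge0$. The solutions therefore satisfy the hypotheses of Lemma~\ref{lem-energy}. With these $\vr$ and $\KK$, and with $\mathbf m=\vr\vv-\kappa\nabla\vr$, \eqref{gal} is a linear system of ordinary differential equations with bounded coefficients and a uniformly positive definite mass matrix. Let $\mathcal T\vv$ be its solution with initial value $\vu_{0,n}$.

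On bounded sets of $\vv$, the functions $\vr,\eta,\TT$ are bounded in $\cW$ and obey uniform pointwise bounds from Lemma~\ref{lem-par}, and $\mathcal T\vv$ is bounded in $W^{1,\infty}(0,T;X_n)$. Thus $\mathcal T$ is compact on $C([0,T];X_n)$. It is also continuous. Indeed, if $\vv_j\to\vv$, then along a subsequence $\vr_j,\eta_j,\TT_j$ converge weakly-* in $\cW$ and strongly in $L^2(Q)$, and $\mathcal T\vv_j$ converges uniformly; uniqueness for the linear problems identifies the limits.

By Schaefer's theorem \cite[Section~9.2]{Evans}, $\mathcal T$ has a fixed point if the solutions of $\vu=\tau\mathcal T\vu$, $0\le\tau\le1$, form a bounded set. Such a $\vu$ solves \eqref{gal} with the right-hand side and the initial value multiplied by $\tau$. Take $\vp=\vu$, test \eqref{massk} with $\frac12|\vu|^2$, and add $\tau$ times \eqref{pot}:
\[
\ddt\int_\Om\Big(\frac12\vr|\vu|^2+\tau F\Big)+\int_\Om\SSS(\nabla\vu):\nabla\vu+\tau\Big(D+\frac{4a\kappa}\g\|\nabla\vr^{\g/2}\|_2^2\Big)\le\tau\Big(G+\int_\Om\vr\ff\cdot\vu\Big).
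\]
As in Section~\ref{sec-conseq}, this bounds $\sup_t\int_\Om\vr|\vu|^2$ and $\int_0^T\|\nabla\vu\|_2^2$ independently of $\tau$. All norms on $X_n$ are equivalent, so $\int_0^T\|\dv\vu\|_\infty$ is bounded, and Lemma~\ref{lem-par} bounds $\vr$ from below. Hence $\vu$ is bounded in $C([0,T];X_n)$. For $\tau=1$ the last display gives the asserted energy inequality.
\end{proof}

\subsection{Uniform bounds}
The bounds \eqref{bd-E}--\eqref{bd-K} hold uniformly in $n$. Since $W^{1,2}(\Om)\subset L^s(\Om)$ for all $s<\infty$, and $q'<\sigma$, they imply that
\begin{equation}\label{bd-fluid}
\|\vr_n\|_{L^\infty_tL^\g_x}+\|\vu_n\|_{L^2_tW^{1,2}_x}+\|\vr_n\vu_n\|_{L^\infty_tL^\sigma_x}+\|\vr_n\vu_n\otimes\vu_n\|_{L^2_tL^{q'}_x}\le C .
\end{equation}
Moreover,
\begin{equation}\label{bd-grad}
\|\nabla\vr_n^{\g/2}\|_{L^2(Q)}+\|\nabla\vr_n\|_{L^2_tL^\sigma_x}\le Cn .
\end{equation}
The first of these bounds is part of Proposition~\ref{prop-ex}. The second follows by H\"older's inequality from $\kappa\int_Q|\nabla\vr_n|^2/(1+\vr_n)\le C$. If $\g\le2$, this last bound holds because $(1+s)^{-1}\le s^{\g-2}$. If $\g>2$, it follows from \eqref{chain} with $b(s)=s\log s$, since $\vr_n\dv\vu_n$ is then bounded in $L^1(Q)$.

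Let $\cM_n$ be the residual $\cM$ formed with the $n$th approximation. Combining \eqref{gal} with \eqref{massk} tested by $\vu_n\cdot\vp$, we see that the linear functional
\[
\vp\mapsto\cM_n(t;\vp)-\kappa\int_0^t\!\!\int_\Om(\vu_n\otimes\nabla\vr_n):\nabla\vp
\]
vanishes on $W^{1,\infty}(0,T;X_n)$. It is bounded on $W^{1,\infty}(0,T;C^1(\overline\Om))$ uniformly in $n$ and $t$, and $\kappa\|\vu_n\otimes\nabla\vr_n\|_{L^1_tL^{q'}_x}\le C/n$ by \eqref{bd-grad}. Applying the functional to $\vp-\Pi_n\vp$ and using \eqref{proj}, we obtain, for $\vp\in W^{1,\infty}(0,T;W^{4,2}_0)$,
\begin{equation}\label{resid}
|\cM_n(t;\vp)|\le Ce^{-n}\|\vp\|_{W^{1,\infty}_tW^{4,2}_x}+Cn^{-1}\|\nabla\vp\|_{L^\infty_tL^q_x}.
\end{equation}

\section{Passage to the limit}\label{sec-limit}

Subsequences are not relabelled, and $p_n=p(\vr_n)$.

\subsection{All terms except the pressure}\label{sec-weak}
We may assume that $\vu_n\wto\vu$ in $L^2(0,T;W^{1,2}_0)$. By \eqref{massk}, \eqref{bd-grad} and (B), $\vr_n\to\vr$ in $C_w([0,T];L^\g)$. By (C), the weak limit of $\vr_n\vu_n$ is $\vr\vu$. Using \eqref{resid} with time-independent test functions, then (B), and then (C) again, we obtain
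\begin{equation}\label{cv-mom}
\vr_n\vu_n\to\vr\vu\ \text{ in }C_w([0,T];L^\sigma),\qquad\vr_n\vu_n\otimes\vu_n\wto\vr\vu\otimes\vu\ \text{ in }L^2_tL^{q'}_x .
\end{equation}
Since $\kappa\nabla\vr_n\to0$ in $L^1(Q)$, the limit satisfies \eqref{w-mass}. In particular, Lemma~\ref{lem-ren} applies to $(\vr,\vu)$.

By \eqref{bd-eta}, \eqref{bd-T} and interpolation, $\eta_n$ and $\TT_n$ are bounded in $L^{4/3}_tW^{1,4/3}_x\cap L^3_tL^{3/2}_x$. Hence $\eta_n\vu_n$, $\vu_n\TT_n$ and $\nabla\vu_n\TT_n$ are bounded in $L^{6/5}(Q)$, and $\pt\eta_n$, $\pt\TT_n$ are bounded in $L^{6/5}(0,T;(W^{1,6})')$. By (A) and interpolation,
\[
\eta_n\to\eta\ \text{ a.e.\ and in }L^2_tL^{4/3}_x,\qquad\TT_n\to\TT\ \text{ a.e.\ and in }L^2(Q).
\]
By (B), $\TT_n$ converges in $C_w([0,T];L^2)$, and $\eta_n$ converges in $C_w([0,T];L^1)$, and also in $C_w([0,T];L^2)$ if $\de>0$. Each product in \eqref{w-eta} and \eqref{w-T} has one strongly convergent factor, so these identities hold in the limit.

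If $\alpha>0$, Fatou's lemma and the bound on $\log\det\TT_n$ show that $\det\TT>0$ a.e., so that $\log\det\TT_n\to\log\det\TT$ a.e. In all cases $\KK_n\to\KK$ a.e. By \eqref{bd-K}, and since $q'<2$,
\begin{equation}\label{cv-K}
\KK_n\to\KK\quad\text{in }L^{q'}(Q).
\end{equation}
It remains to identify the limit of $p_n$.

\subsection{The mollified density as a test function}
For $R\ge1$ we put
\[
\ell=\frac1{Rn}=\frac{\sqrt\kappa}R,\qquad\tvr_n=\vr_n^\ell .
\]
The parameter $R$ enters only the test functions; the sequence of solutions does not depend on it. The first lemma says that $\tvr_n$ is close to $\vr_n$ when $R$ is large.

\begin{lemma}\label{lem-close}
For every compact $K\subset Q$, with $C$ independent of $R$,
\[
\limsup_{n\to\infty}\Big(\int_K|\vr_n-\tvr_n|+\int_{K\cap\{\vr_n\ge4\tvr_n\}}p_n\Big)\le\frac CR .
\]
\end{lemma}

\begin{proof}
For large $n$ the first integral is at most $\ell\|\nabla\vr_n\|_{L^1(Q)}\le C/R$, by \eqref{bd-grad}. Suppose that $\vr_n(x)\ge4\tvr_n(x)$. By Chebyshev's inequality, $\vr_n(x-\ell z)\le\frac12\vr_n(x)$ on a set of $\zeta(z)\,{\rm d}z$-measure at least $\frac12$. Hence
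\[
\vr_n(x)^\g\le C\int_B\big|\vr_n^{\g/2}(x)-\vr_n^{\g/2}(x-\ell z)\big|^2\zeta(z)\,{\rm d}z .
\]
So the second integral is at most $C\ell^2\|\nabla\vr_n^{\g/2}\|_{L^2(Q)}^2\le C/R^2$.
\end{proof}

Let $b$ be either $(1+s)^\theta$ or one of the truncations
\[
h_j(s)=\frac{js}{j+s},\qquad j=1,2,\dots
\]
Fix $\psi\in C_c^\infty(Q)$, and $\chi\in C_c^\infty(\Om)$ with $\chi\psi=\psi$. Define, on $(0,T)\times\R^2$,
\[
\beta_n=\chi\,b(\tvr_n),\qquad\ph_n=\nabla\Delta^{-1}\beta_n,\qquad\ww_n=(\pt+\vu_n\cdot\nabla)\ph_n .
\]

\begin{lemma}\label{lem-test}
For fixed $R,b,\psi,\chi$ and large $n$, the sequence $\ph_n$ is bounded in $L^\infty_tW^{1,q}_x$ and $\ww_n$ is bounded in $L^2_tW^{1,r}_x$. Moreover, $\cM_n(T;\psi\ph_n)\to0$.
\end{lemma}

\begin{proof}
We have $|b(s)|+(1+s)|b'(s)|\le C(1+s)^\theta$. Thus $b(\tvr_n)$ is bounded in $L^\infty_tL^q_x$, and (D) gives the bound on $\ph_n$. By \eqref{moll},
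\[
(\pt+\vu_n\cdot\nabla)\beta_n=\chi b'(\tvr_n)\big(\cC^\ell(\vr_n,\vu_n)+\kappa\Delta\tvr_n\big)+b(\tvr_n)\,\vu_n\cdot\nabla\chi .
\]
Since $\kappa\ell^{-2}=R^2$, Lemma~\ref{lem-comm} shows that this is bounded in $L^2_tL^r_x$. As $\dv\ph_n=\beta_n$ and $\curl\ph_n=0$,
\[
\dv\ww_n=(\pt+\vu_n\cdot\nabla)\beta_n+\sum_{i,m}\partial_iu_{n,m}\,\partial_m\phi_{n,i},\qquad
\curl\ww_n=\sum_m\nabla^\perp u_{n,m}\cdot\partial_m\ph_n .
\]
Both are supported in $\overline\Om$ and bounded in $L^2_tL^r_x$. Also $\ww_n$ tends to zero as $|x|\to\infty$. By Liouville's theorem, $\ww_n=\nabla\Delta^{-1}\dv\ww_n+\nabla^\perp\Delta^{-1}\curl\ww_n$, and (D) gives the bound on $\ww_n$.

Finally, $\vr_n$ and $\vr_n\vu_n$ are bounded in $L^\infty_tL^1_x$. Hence, on $\supp\chi$, the space derivatives of order at most four of $\tvr_n$ and of $\pt\tvr_n=\kappa\Delta\tvr_n-\dv(\vr_n\vu_n)^\ell$ are bounded by $Cn^N$ for some $N$. All derivatives of $b$ of positive order are bounded, and the kernel of $\nabla\Delta^{-1}$ is locally integrable. So $\|\psi\ph_n\|_{W^{1,\infty}_tW^{4,2}_x}$ grows at most like a power of $n$, and \eqref{resid} gives $\cM_n(T;\psi\ph_n)\to0$.
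\end{proof}

Let $V_n=p_n-\nu\dv\vu_n$ be the effective viscous flux. By \eqref{korn}, the last assertion of Lemma~\ref{lem-test} reads
\begin{equation}\label{key}
\int_Q\psi V_n\,b(\tvr_n)=\int_Q\big(\psi\KK_n:\nabla\ph_n-\psi\vr_n\vu_n\cdot\ww_n-\mathbf a_n\cdot\ph_n\big)+o(1),
\end{equation}
where
\[
\mathbf a_n=\vr_n\vu_n\,\pt\psi+\big(\vr_n\vu_n\otimes\vu_n+V_n\II-\KK_n\big)\nabla\psi-\tfrac{\mu^S}2\curl\vu_n\,\nabla^\perp\psi+\psi\vr_n\ff
\]
is bounded in $L^1(Q)$. We shall use \eqref{key} twice.

\subsection{Equi-integrability of the pressure}
Let $K\subset Q$ be compact. Take $b(s)=(1+s)^\theta$ and $\psi\ge0$ with $\psi=1$ on $K$. By Lemma~\ref{lem-test}, \eqref{bd-K} and \eqref{bd-fluid}, the right-hand side of \eqref{key} is bounded, and so is $\int_Q\psi\,b(\tvr_n)\dv\vu_n$. Hence $\int_Kp_n(1+\tvr_n)^\theta\le C(R)$. Where $\vr_n>N$, either $\tvr_n>N/4$ or $\vr_n\ge4\tvr_n$. By Lemma~\ref{lem-close},
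\[
\limsup_{n\to\infty}\int_{K\cap\{\vr_n>N\}}p_n\le C(R)N^{-\theta}+\frac CR .
\]
Letting $N\to\infty$ and then $R\to\infty$, we conclude that $p_n$ is equi-integrable on $K$.

From now on an overline denotes a weak limit in $L^1_{\rm loc}(Q)$. By a diagonal argument we may assume that $p_n$, $h_j(\vr_n)$, $p_nh_j(\vr_n)$ and $h_j(\vr_n)\dv\vu_n$ have such limits $\overline p$, $\overline{h_j}$, $\overline{ph_j}$ and $\overline{h_j\dv\vu}$, for every $j$. By \eqref{resid}, \eqref{cv-mom} and \eqref{cv-K}, the momentum equation \eqref{mom} holds in $\mathcal D'(Q)$ with $\overline p$ in place of $p(\vr)$.

\subsection{The effective viscous flux}

\begin{lemma}\label{lem-flux}
For every $j$, we have $\overline{ph_j}-\overline p\,\overline{h_j}=\nu\big(\overline{h_j\dv\vu}-\overline{h_j}\dv\vu\big)$ a.e.\ in $Q$.
\end{lemma}

\begin{proof}
Take $b=h_j$ and fix $R$. Along a further subsequence, $h_j(\tvr_n)\wto h^R$ weakly-* in $L^\infty(Q)$. Put $\ph=\nabla\Delta^{-1}(\chi h^R)$. By Lemma~\ref{lem-test}, $\pt\ph_n=\ww_n-\vu_n\cdot\nabla\ph_n$ is bounded in $L^2_tL^{\sigma'}_x$, so (A) shows that $\ph_n\to\ph$ uniformly on $Q$. Writing $\vu_n\cdot\nabla\ph_n=\dv(\ph_n\otimes\vu_n)-\ph_n\dv\vu_n$, we see that
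\[
\ww_n\wto\ww:=(\pt+\vu\cdot\nabla)\ph\quad\text{in }L^2_tW^{1,r}_x .
\]
We can now pass to the limit on the right of \eqref{key}. For the first term we use \eqref{cv-K}, and for the second \eqref{cv-mom} and (C). For the third we use that $\mathbf a_n$ converges weakly in $L^1(Q)$ to the same expression $\mathbf a$, formed with the limit functions and with $V=\overline p-\nu\dv\vu$. Thus
\[
\lim_{n\to\infty}\int_Q\psi V_nh_j(\tvr_n)=\int_Q\big(\psi\KK:\nabla\ph-\psi\vr\vu\cdot\ww-\mathbf a\cdot\ph\big)=\int_Q\psi Vh^R .
\]
The last equality is the limiting momentum equation tested with $\psi\ph$. This is justified by mollifying $\psi\ph$, since its gradient lies in $L^\infty_tL^q_x$, its time derivative lies in $L^2_tL^{\sigma'}_x$, and its divergence is bounded.

Let $K=\supp\psi$. As $h_j$ is $1$-Lipschitz, Lemma~\ref{lem-close} bounds both $\limsup_n\|h_j(\tvr_n)-h_j(\vr_n)\|_{L^1(K)}$ and $\|h^R-\overline{h_j}\|_{L^1(K)}$ by $C/R$. Both differences are bounded by $j$, and $V_n$ is equi-integrable on $K$. Letting $R\to\infty$ therefore gives $\lim_n\int_Q\psi V_nh_j(\vr_n)=\int_Q\psi V\overline{h_j}$, which is the assertion.
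\end{proof}

\subsection{Strong convergence of the density}\label{sec-strong}
The function $B_j(s)=-s\log(1+j/s)$ is bounded and convex, and $sB_j'-B_j=h_j$. By \eqref{chain} and \eqref{renint},
\begin{equation}\label{entropy}
\Big[\int_\Om B_j(\vr_n)\Big]_0^T+\int_Qh_j(\vr_n)\dv\vu_n\le0=\Big[\int_\Om B_j(\vr)\Big]_0^T+\int_Qh_j(\vr)\dv\vu .
\end{equation}
The initial densities converge strongly, and $\int_\Om B_j(\vr(T))\le\liminf_n\int_\Om B_j(\vr_n(T))$ by convexity. Hence $\int_Q\overline{h_j\dv\vu}\le\int_Qh_j(\vr)\dv\vu$. Put $d_j=h_j(\vr)-\overline{h_j}$. By Lemma~\ref{lem-flux},
\begin{equation}\label{cov}
\int_Q\big(\overline{ph_j}-\overline p\,\overline{h_j}\big)\le\nu\int_Qd_j\dv\vu\le C\|d_j\|_{L^2(Q)},
\end{equation}
with $C$ independent of $j$.

Since $h_j$ is concave and $p$ is convex, $d_j\ge0$ and $\overline p\ge p(\vr)$. Therefore $\overline{ph_j}-\overline p\,\overline{h_j}$ is not smaller than the weak limit of $(p_n-p(\vr))(h_j(\vr_n)-h_j(\vr))$, the difference being $(\overline p-p(\vr))d_j$. As $h_j$ is increasing and $1$-Lipschitz, this product is at least $a|h_j(\vr_n)-h_j(\vr)|^{\g+1}$. Weak lower semicontinuity and \eqref{cov} now give
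\[
\|d_j\|_{L^{\g+1}(Q)}^{\g+1}\le I_j:=\limsup_{n\to\infty}\int_Q|h_j(\vr_n)-h_j(\vr)|^{\g+1}\le C\|d_j\|_{L^2(Q)} .
\]
Because $\g+1>2$, it follows that $d_j$ is bounded in $L^{\g+1}(Q)$.

With $c=\min(1,\g-1)$ we have $0\le s-h_j(s)\le j^{-c}s^{1+c}$. Hence $\vr_n-h_j(\vr_n)$ and $\vr-h_j(\vr)$ are $O(j^{-c})$ in $L^1(Q)$, uniformly in $n$, and so is $d_j$. By interpolation $d_j\to0$ in $L^2(Q)$, whence $I_j\to0$. Consequently
\[
\limsup_{n\to\infty}\|\vr_n-\vr\|_{L^1(Q)}\le CI_j^{1/(\g+1)}+Cj^{-c}\longrightarrow0\qquad\text{as }j\to\infty .
\]
We may thus assume that $\vr_n\to\vr$ a.e.\ in $Q$.

\section{Completion of the proof}\label{sec-end}

By equi-integrability and Vitali's theorem, $p_n\to p(\vr)$ in $L^1_{\rm loc}(Q)$. Since $p_n$ is bounded in $L^\infty_tL^1_x$, the convergence holds in $L^1((0,T)\times K)$ for every compact $K\subset\Om$. Together with \eqref{resid}, \eqref{cv-mom} and \eqref{cv-K}, this gives $\cM(t;\vp)=0$ for every $t$ and every $\vp\in C^\infty([0,T];C_c^\infty(\Om))$. The remaining identities in Definition~\ref{def}(ii) were obtained in Section~\ref{sec-weak}, and (iii) follows from Lemma~\ref{lem-ren}.

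To prove (iv), multiply the energy inequality of Proposition~\ref{prop-ex} by a nonnegative function in $C_c^\infty(0,T)$, integrate, and discard the term containing $\kappa$. The kinetic energy and the right-hand side converge by Section~\ref{sec-weak}. The terms that are quadratic in a gradient are weakly lower semicontinuous. All other terms on the left are nonnegative and converge a.e., so Fatou's lemma applies to them. This proves \eqref{energy} for a.e.\ $t$.

The properties listed in (i), and the bound \eqref{bd-T} with the constant of Section~\ref{sec-conseq}, are inherited from the approximations. Theorem~\ref{thm} is proved.\qed

\section{Passing to the limit $\de\to0$}\label{sec-z}

The case $\de=0$ has already been treated directly. The same argument also shows that it is the limit of the case $\de>0$.

\begin{proposition}\label{prop-z}
Let $\alpha=0$ and $L>0$, and let the data satisfy \eqref{data} with $\de=0$. Let $0<\de_n\to0$, and let $(\vr_n,\vu_n,\eta_n,\TT_n)$ be any finite-energy weak solution for $\de=\de_n$, with $\eta_0$ replaced by $\eta_{0,n}=\eta_0/(1+\de_n^{1/4}\eta_0^{1/2})$. Then a subsequence converges in $\mathcal D'(Q)$ to a finite-energy weak solution for $\de=0$ with the original data.
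\end{proposition}

\begin{proof}
We first check that every weak solution satisfies \eqref{TL2}. By \eqref{w-T}, $\TT$ solves a Neumann heat equation with right-hand side in $L^1(Q)$, so $\TT\in C([0,T];L^1)$ by Duhamel's formula. Let $\Phi_j(\YY)=j\sqrt{j^2+|\YY|^2}-j^2$. Then $\Phi_j'(\TT)$ is bounded and lies in $L^2_tW^{1,2}_x$, so averaging in time shows that it may be used as a test function. The transport term becomes $\int_\Om(\TT:\Phi_j'(\TT)-\Phi_j(\TT))\dv\vu$. Since $|\nabla\vu||\TT|^2\in L^1(Q)$, dominated convergence as $j\to\infty$ yields \eqref{TL2}.

As $\eta_{0,n}\le\eta_0$ and $\de_n\eta_{0,n}^2\le\de_n^{1/2}\eta_0$, the initial energies converge to $E_0$. Hence the bounds \eqref{bd-E}--\eqref{bd-K} and \eqref{bd-fluid} hold uniformly in $n$. Sections~\ref{sec-limit} and~\ref{sec-end} now apply with $\kappa=0$ and $\cM_n=0$, with three changes. First, $\de_n\eta_n^2\to0$ a.e., which gives \eqref{cv-K}, and the terms containing $\de_n$ are discarded from the left of \eqref{energy}. Second, we choose $\ell\le1/n$ so small that $\|\tvr_n-\vr_n\|_{L^\g(Q)}\le1/n$. Both integrals in Lemma~\ref{lem-close} then tend to zero, since $\vr_n\le\frac43|\vr_n-\tvr_n|$ where $\vr_n\ge4\tvr_n$. Third, the first inequality in \eqref{entropy} follows from \eqref{renint} instead of \eqref{chain}.
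\end{proof}

\end{document}
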